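\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cor}{cor}

\begin{document}

\title[Regulators on powers of elliptic curves]
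{Surjectivity of $p$-adic regulators on higher $K$-groups of powers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a finite extension $K$ of $\Q_p$. For $k\ge1$ and $n\ge k+1$, the \'etale regulator of $E^k$ induces a map
\[
r_{k,n}:K_{2n-k-1}(E^k)\ot\Q_p\longrightarrow
H^1\bigl(K,\Sym^kH^1(E_{\ol K},\Q_p)(n)\bigr)
\]
(see \S\ref{regsec}). We write $r_k=r_{k,k+1}$. Thus $r_k$ is defined on $K_{k+1}(E^k)$, and $r_1$ is the regulator $K_2(E)\ot\Q_p\to H^2(E,\Q_p(2))$. Asakura \cite[Theorem 1.1]{A} proved that $r_1$ is surjective if $E$ is a Tate curve and $K\subset\Q_p(\zeta)$ for a root of unity $\zeta$. Our main result extends this to every $k$ and to a larger class of fields.

\begin{thm}\label{main}
Let $E=K^*/q^\Z$ be a Tate curve. Suppose that $K$ is contained in the field $K_\infty$ generated over $\Q_p$ by all roots of unity and all roots of $q$. Then
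\[
r_k:K_{k+1}(E^k)\ot\Q_p\longrightarrow
H^1\bigl(K,\Sym^kH^1(E_{\ol K},\Q_p)(k+1)\bigr)
\]
is surjective for every $k\ge1$.
\end{thm}

The field $K_\infty$ has divisible value group and algebraically closed residue field, so it has no proper tame extension. Hence the hypothesis holds whenever $K$ lies in a tamely ramified extension of some $\Q_p(q,\zeta)$. It holds for every $q$ if $K/\Q_p$ is abelian or tame. For arbitrary $K$, it holds for every $q$ outside the finitely many proper subfields of $K$ containing $\Q_p$.

By a different method we treat curves with good reduction.

\begin{thm}\label{good}
\begin{enumerate}
\item Let $K$ be any finite extension of $\Q_p$, and let $\cE\to Y$ be a non-isotrivial family of elliptic curves over a smooth geometrically connected curve $Y/K$. There is a subset of $Y(K)$ of measure zero, outside which every fiber with good reduction has $r_k$ surjective for all $k\ge1$.
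\item Let $E$ be a semistable elliptic curve over $\Q_p$ with $\End_{\Q_p}(E)=\Z$. Then $r_k$ is surjective for all $k\ge1$.
\end{enumerate}
\end{thm}

The twist $k+1$ in these theorems cannot be increased.

\begin{thm}\label{vanish}
If $j(E)$ is transcendental over $\Q$, then $r_{k,n}=0$ for all $k\ge1$ and $n\ge k+2$.
\end{thm}

The target of $r_{k,n}$ has dimension at least $(k+1)[K:\Q_p]$, by the Euler characteristic formula. So, for a curve as in Theorem \ref{main} with transcendental $j$-invariant, $r_{k,n}$ is surjective exactly when $n=k+1$.

\medskip

The proof of Theorem \ref{main} uses Beilinson's Eisenstein symbols, which are elements of $K_{k+1}(E^k)\ot\Q$ attached to torsion points. It has three parts. In Part I we show that certain Galois cohomology classes built from the units $1-x^{1/p^r}$, with $|x|<1$, are Bloch--Kato exponentials of polylogarithms. In Part II we combine this with a theorem of Kings to obtain a closed formula for the regulator of an Eisenstein symbol. In Part III we isolate the individual terms of the formula and find their span.

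\medskip

Here are two applications.

\begin{thm}[Corollaries \ref{k3} and \ref{cm}]
\begin{enumerate}
\item Let $E$ be as in Theorem \ref{main} or Theorem \ref{good}\,(2). For every $m\ge1$ the regulator $K_3(E^m)\ot\Q_p\to H^3(E^m,\Q_p(3))$ is surjective, and the $p$-primary torsion of $\CH^3(E^m,2)$ is finite.
\item Let $E/\Q_p$ have good supersingular reduction and complex multiplication over $\ol\Q_p$. Then $K_{2n-2}(E)\ot\Q_p\to H^2(E,\Q_p(n))$ is surjective for every $n\ge2$.
\end{enumerate}
\end{thm}

An example for (2) is $y^2=x^3-x$ with $p\equiv3\bmod4$. In particular the transcendence assumption in Theorem \ref{vanish} is needed.

\medskip

The closest earlier work is \cite{A}. There the cohomology has two graded pieces. The first is reached by computing tame symbols, and the second through $K_3$ of cyclotomic fields. We treat all $k+1$ pieces together, by a local argument. The idea of isolating one term of a theta product by replacing $q$ with a large power of $q$ comes from \cite{A}. The formula of Part I is of the same kind as the reciprocity law of Bloch and Kato \cite{BK} and the polylogarithmic Coleman--Ihara formula of Nakamura, Sakugawa and Wojtkowiak \cite{NSW}; we prove directly the version we need. For $k=1$, Theorem \ref{good}\,(1) is a $p$-adic analogue of a theorem of Chen and Lewis on the real regulator \cite{CL}. The proof of Theorem \ref{vanish} follows the spreading-out method of Asakura and Saito \cite{AS}, who showed that the regulator on $K_2$ of a generic curve of genus at least two is zero.

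We do not prove that all $r_k$ are surjective for every $E$ and every $K$. For Tate curves this would need new elements: the hypothesis of Theorem \ref{main} is also necessary for the Eisenstein symbols to span (Theorem \ref{span}). For curves with good reduction over $\Q_p$, the ordinary curves with complex multiplication are the only ones not covered.

\medskip

In \S\ref{prelim} and \S\ref{tate} we fix notation and recall known results. Theorem \ref{main} is proved in \S\ref{partI}--\S\ref{partIII}, and Theorem \ref{good} in \S\ref{goodsec}. The applications are in \S\ref{appl}. Theorem \ref{vanish} is proved in \S\ref{vansec}, which depends only on \S\ref{regsec}.

\section{Preliminaries on regulators and Eisenstein classes}\label{prelim}

Cohomology means continuous \'etale or Galois cohomology. We fix $k\ge1$. For an elliptic curve $E$ we put
\[
T=T_pE,\quad V=T\ot\Q_p,\quad \Lambda=(\Sym^kT)(1),\quad W=\Lambda\ot\Q_p .
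\]
Then $W=\Sym^kH^1(E_{\ol K},\Q_p)(k+1)$. We write $[u]$ for the Kummer class of a nonzero field element $u$.

\subsection{Regulator maps}\label{regsec}
The group $\{\pm1\}^k\rtimes S_k$ acts on $E^k$. Let $\Pi$ be the projector attached to the character which is the product on $\{\pm1\}^k$ and the sign on $S_k$. By the K\"unneth formula, $\Pi H^*(E^k_{\ol K},\Q_p)$ is $\Sym^kH^1(E_{\ol K},\Q_p)$, placed in degree $k$. Therefore
\[
\Pi H^{k+1}(E^k,\Q_p(n))=H^1\bigl(K,\Sym^kH^1(E_{\ol K},\Q_p)(n)\bigr).
\]
We define $r_{k,n}$ as the Chern character followed by $\Pi$. For $k=1$ and $n\ge2$ its target is all of $H^2(E,\Q_p(n))$, because $H^0(K,\Q_p(n-1))$ and $H^2(K,\Q_p(n))$ vanish.

The regulators commute with pull-backs and transfers. Hence the surjectivity of $r_{k,n}$ depends only on the $K$-isogeny class of $E$. Also, a class over $K$ which lies in the image of $r_{k,n}$ over a finite extension already lies in the image over $K$.

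\subsection{Eisenstein classes}
Let $z\in E(L)$ be a point of order $N\ge3$, where $L/\Q_p$ is finite. Choose $c>1$ with $c\equiv1\bmod 6Np$. Let ${}_c\Theta$ be Kato's function on $E$, with divisor $c^2(0)-E[c]$ \cite[Proposition 1.3]{Ka}. For a closed point $u$ of $[p^r]^{-1}(z)$ we have $Nu\in E[p^r]=T/p^r$. The classes
\begin{equation}\label{soule}
\sum_{u\in[p^r]^{-1}(z)}\Cor_{L(u)/L}\bigl([{}_c\Theta(u)]\ot(Nu)^k\bigr)
\in H^1(L,\Lambda/p^r)
\end{equation}
form a projective system. We denote its limit, divided by $N^k(c^2-c^{-k})$, by
\[
\Eis(z)\in H^1(L,W).
\]
The same definition applies to torsion sections of a family of elliptic curves. Let $B_m$ be the Bernoulli polynomials and $\{\ \}$ the fractional part.

\begin{thm}[Beilinson \cite{Be}, Kings {\cite[\S\S1.1, 1.3]{Ki}}]\label{kings}
Let $z$ be a section of order $N$ of the universal curve over the modular curve $Y(N)$.
\begin{enumerate}
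\item $\Eis(z)$ does not depend on $c$, and it is a nonzero rational multiple of the regulator of Beilinson's Eisenstein symbol. In particular its specializations lie in the image of $r_k$.
\item At the cusp attached to a surjection $\lambda:(\Z/N)^2\to\frac1N\Z/\Z$, the residue of $\Eis(z)$ is $B_{k+2}(\{\lambda(z)\})$ times a nonzero constant depending only on $N$ and $k$.
\end{enumerate}
\end{thm}

\subsection{The exponential map}
We use Fontaine's rings $A_\cris\subset B_\cris\subset B_\dR$ \cite{F}. For $w\in\ol\Q_p^{\,*}$ with $|w|\le1$, let $w^\flat$ denote a compatible system of $p$-power roots of $w$, and $\tilde w\in A_\cris$ its Teichm\"uller lift. Fix a generator $\varepsilon$ of $\Z_p(1)$, and let $t$ be the logarithm of its Teichm\"uller lift. We identify $\Z_p(1)$ with $\Z_pt$. We need two facts from \cite[\S5.2 and Proposition 5.3.6]{F}:
\begin{gather}
t^n/n!\in A_\cris\ \text{ tends to $0$ $p$-adically as }n\to\infty,\label{F1}\\
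A_\cris\subset(1-p^{-j}\varphi)\Fil^jA_\cris\qquad(j\ge1).\label{F2}
\end{gather}
Let $M$ be a $p$-adic representation of $G_L$. The exact sequence
\[
0\to\Q_pt\to B_\cris^{\varphi=p}\to B_\dR/tB_\dR^+\to0
\]
gives the Bloch--Kato exponential \cite[\S3]{BK}
\[
\exp:(B_\dR\ot M)^{G_L}=D_\dR(M(1))\longrightarrow H^1(L,M(1)).
\]
Explicitly, $\exp(d)$ is the class of $\sigma\mapsto(\sigma-1)\beta$, where $\beta\in B_\cris^{\varphi=p}\ot M$ is congruent to $d$ modulo $tB_\dR^+\ot M$. The map $\exp$ is functorial in $M$ and takes traces to corestrictions.

\section{Galois cohomology of Tate curves}\label{tate}

\subsection{Kummer modules}
Let $w\in L$ with $0<|w|<1$, and choose $w^\flat$. For $\sigma\in G_L$ write $\sigma w^\flat=\varepsilon^{\kappa(\sigma)}w^\flat$. Let $T_w=\Z_pe_0\oplus\Z_pe_1$ be the $G_L$-module with
\[
\sigma e_0=\chi(\sigma)e_0,\qquad \sigma e_1=e_1+\kappa(\sigma)e_0,
\]
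where $\chi$ is the cyclotomic character. Put
\[
s_w=t^{-1}\log(\tilde w/w)\in B_\dR^+,\qquad f_w=e_1-s_we_0 .
\]
Both $e_0/t$ and $f_w$ are fixed by $G_L$.

\subsection{Notation for the Tate curve}
From here to the end of \S\ref{partIII}, $E$ is the Tate curve with period $q$ over the field $F=\Q_p(q)$. We write its points multiplicatively. We have $T=T_q$. For $x\in\ol F^*$ put $b(x)=\ord(x)/\ord(q)$. Let
\[
\Omega=\{x\in\ol F^*\mid x^N\in q^\Z\text{ for some }N\ge1\},\qquad
\Omega^+=\{x\in\Omega\mid b(x)>0\}.
\]
Then $\Omega/q^\Z$ is the torsion subgroup of $E(\ol F)$, and $K_\infty=F(\Omega)$.

Let $\HH=\varinjlim_LH^1(L,W)$, where $L$ runs over the finite extensions of $F$. The transition maps are injective, and $\HH^{G_L}=H^1(L,W)$. The projection $T\to\Z_p$ with $e_0\mapsto0$ and $e_1\mapsto1$ induces $W\to\Q_p(1)$. Composing with the valuation $b:H^1(L,\Q_p(1))\to\Q_p$, we get a Galois invariant linear form
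\[
\partial:\HH\longrightarrow\Q_p .
\]
For $0\le j\le k$ put
\[
a_j=(-1)^j\frac{k!}{(k-j)!},\qquad d_j=a_j(e_0/t)^jf_q^{\,k-j}.
\]
The $d_j$ form an $L$-basis of $D_L=(B_\dR\ot\Sym^kV)^{G_L}$.

\begin{lem}\label{dim}
The map $\exp:D_L\to H^1(L,W)$ is injective. Its image has codimension one and is killed by $\partial$.
\end{lem}

\begin{proof}
Since $e_0,f_q$ is a basis of $B_\dR^+\ot V$, the space $D_L$ meets $tB_\dR^+\ot\Sym^kV$ in $0$. The graded pieces of $\Sym^kV$ are $\Q_p(i)$ for $0\le i\le k$, so $(B_\cris^{\varphi=p}\ot\Sym^kV)^{G_L}=0$. Thus $\exp$ is injective.

We have $H^0(L,W)=0$. The group $H^2(L,W)$ is dual to $H^0(L,\Sym^kV^\vee)$, which is a line. So $\dim H^1(L,W)=(k+1)[L:\Q_p]+1$. Finally, the image of $\exp$ in $H^1(L,\Q_p(1))$ is spanned by units.
\end{proof}

\begin{lem}\label{infl}
For $L\subset K_\infty$, let $I_L$ be the kernel of $H^1(L,W)\to H^1(K_\infty,W)$. Then $\partial$ is injective on $I_L$.
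\end{lem}

\begin{proof}
Let $L'=L(\mu_\infty)$. The group $\Gal(L'/L)$ is abelian, and $W^{G_{L'}}$ is a successive extension of nontrivial characters of it. Hence restriction to $L'$ is injective on $H^1(L,W)$. The same holds for $H^1(L,\Q_p(1))$, so $[q]$ remains nonzero over $L'$.

The group $U=\Gal(K_\infty/L')$ is procyclic by Kummer theory. A generator $\gamma$ has $\kappa(\gamma)\ne0$, so $(\gamma-1)W$ is the kernel of $W\to\Q_p(1)$. Therefore $H^1(U,W)$ injects into $H^1(U,\Q_p(1))=\Q_p[q]$. It follows that $I_L$ injects into the line $\Q_p[q]\subset H^1(L,\Q_p(1))$. Since $b(q)=1$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}: Part I}\label{partI}

Let $x\in\Omega^+$ and $L\supset F(x)$. Choose $N\ge1$ with $x^N\in q^\Z$. If $y^{p^r}=x$, then $y^N$ defines a point $\langle y^N\rangle\in E[p^r]=T/p^r$. Put
\[
P_r(x)=\sum_{y^{p^r}=x}\Cor_{L(y)/L}\bigl([1-y]\ot\langle y^N\rangle^k\bigr)
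\in H^1(L,\Lambda/p^r),
\]
where the sum is over $G_L$-conjugacy classes of roots. These classes are compatible, because $\prod_{y'^p=y}(1-y')=1-y$. Let $P(x)\in H^1(L,\Lambda)$ be their limit.

Write $\Li_j(X)=\sum_{n\ge1}X^n/n^j$, and put
\[
\cD(x)=\sum_{j=0}^kb(x)^{k-j}\Li_{j+1}(x)\,d_j\in D_L .
\]
From $\sum_{y^m=x}\Li_{j+1}(y)=m^{-j}\Li_{j+1}(x)$ we get
\begin{equation}\label{dist}
\sum_{y^m=x}\cD(y)=m^{-k}\cD(x)\qquad(m\ge1),
\end{equation}
where now $y$ runs over all roots in $\ol F$. The aim of this section is the following formula.

\begin{prop}\label{recip}
$P(x)=-N^k\exp\cD(x)$ in $H^1(L,W)$.
\end{prop}

\subsection{Proof of Part I: Step 1}
Let $0<|w|<1$. Let $v\in B_\dR^+\ot T_w$, and let $X\in B_\dR^+$ have image of absolute value less than $1$ in $\mathbf C_p$. The series $\Li_j(X)$ converge in $B_\dR^+$. Put
\[
\cL(X,v)=\sum_{j=0}^ka_j\Li_{j+1}(X)(e_0/t)^jv^{k-j}\in B_\dR\ot\Sym^kT_w .
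\]
Since $a_{j+1}=-(k-j)a_j$, the derivative of $\cL(Xe^{st},v+se_0)$ in $s$ telescopes to $t\Li_0(Xe^{st})(v+se_0)^k$. Expanding in $s$ and integrating, we obtain for all $s\in B_\dR^+$
\begin{multline}\label{taylor}
\cL(Xe^{st},v+se_0)-\cL(X,v)\\
=\sum_{i=0}^k\sum_{n\ge0}\binom ki\frac{(n+i)!}{n!}\Li_{-n}(X)
\frac{(st)^{n+i+1}}{(n+i+1)!}(e_0/t)^iv^{k-i}.
\end{multline}
The right side lies in $tB_\dR^+\ot\Sym^kT_w$.

\begin{lem}\label{bounded}
There is an integer $C\ge0$, depending only on $p$ and $k$, with the following property. For every finite $L/\Q_p$ and every $w\in L$ with $0<|w|<1$, the class $p^C\exp\cL(w,f_w)$ comes from a class
\[
\eta_w\in H^1(L,(\Sym^kT_w)(1))
\]
whose image in $H^1(L,\Z_p(1))$ is $-p^C[1-w]$.
\end{lem}

\begin{proof}
Some power of $\tilde w$ is divisible by $p$ in $A_\cris$. Hence $\Li_j(\tilde w)$ converges in $A_\cris[1/p]$, and it lies in $A_\cris$ for $j\le0$. Moreover
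\[
(1-p^{-j-1}\varphi)\Li_{j+1}(\tilde w)=\sum_{p\nmid n}\tilde w^n/n^{j+1}\in A_\cris .
\]
By \eqref{F2} there are $\gamma_j\in\Fil^{j+1}A_\cris$ such that $\varphi$ acts on $\Li_{j+1}(\tilde w)-\gamma_j$ by $p^{j+1}$. For $j=0$ we make a specific choice. Put $u=1-w$. Then $\tilde u/(1-\tilde w)\in1+\Fil^1A_\cris$, and we take
\[
\gamma_0=\log\frac{\tilde u}{1-\tilde w},\qquad\text{so that}\qquad
\Li_1(\tilde w)-\gamma_0=-\log\tilde u .
\]
Now put
\[
\beta=\cL(\tilde w,e_1)-\sum_{j=0}^ka_j\gamma_j(e_0/t)^je_1^{k-j}
\in B_\cris^{\varphi=p}\ot\Sym^kT_w .
\]
We have $\gamma_jt^{-j}\in tB_\dR^+$. Together with \eqref{taylor} for $(X,v,s)=(w,f_w,s_w)$, this gives $\beta\equiv\cL(w,f_w)$ modulo $tB_\dR^+\ot\Sym^kT_w$. So the cocycle $(\sigma-1)\beta$, which has values in $\Q_pt\ot\Sym^kT_w$, represents $\exp\cL(w,f_w)$.

Next apply \eqref{taylor} to $(X,v,s)=(\tilde w,e_1,\kappa(\sigma))$. The left side is $(\sigma-1)\cL(\tilde w,e_1)$. By \eqref{F1} the right side has coefficients in $t^{-k}A_\cris$. The terms containing the $\gamma_j$ also have coefficients in $t^{-k}A_\cris$. Hence the coefficients of $(\sigma-1)\beta$ lie in $\Q_pt\cap t^{-k}A_\cris$. As $A_\cris$ is $p$-adically separated, this intersection is $p^{-C}\Z_pt$ for some $C=C(p,k)\ge0$.

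Let $\eta_w$ be the class of $p^C(\sigma-1)\beta$. Its coefficient of $e_1^k$ is $-p^C(\sigma-1)\log\tilde u$. This is $-p^C$ times the Kummer cocycle of $u$.
\end{proof}

\subsection{Proof of Part I: Step 2}
We prove Proposition \ref{recip}. Let $y^{p^r}=x$ and $M=Np^r$. Then $(y^\flat)^M=(q^\flat)^a\varepsilon^{a'}$ with $a=Mb(y)\in\Z$ and $a'\in\Z_p$. The map
\[
\psi_y:T_y\to T_q,\qquad e_0\mapsto Me_0,\quad e_1\mapsto ae_1+a'e_0
\]
is $G_{L(y)}$-equivariant. It sends $f_y$ to $af_q$, so it sends $\cL(y,f_y)$ to $M^k\cD(y)$. Modulo $p^r$ it kills $e_0$ and sends $e_1$ to $\langle y^N\rangle$.

Apply Lemma \ref{bounded} to $y\in L(y)$, and put
\[
\eta_r=\sum_{y^{p^r}=x}\Cor_{L(y)/L}\psi_{y*}\eta_y\in H^1(L,\Lambda),
\]
the sum being over conjugacy classes. By \eqref{dist}, the image of $\eta_r$ in $H^1(L,W)$ is $p^CN^k\exp\cD(x)$. Its reduction modulo $p^r$ is $-p^CP_r(x)$. Hence $p^C\bigl(P(x)+N^k\exp\cD(x)\bigr)$ lies in the image of $p^rH^1(L,\Lambda)$. This holds for every $r$, and $H^1(L,\Lambda)$ is finitely generated over $\Z_p$. The proposition follows.\qed

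\section{Proof of Theorem \ref{main}: Part II}\label{partII}

\begin{prop}\label{formula}
There is a class $\iota\in H^1(F,W)$ with $\partial\iota=1$ having the following property. If $z\in\Omega$ and $0<b(z)<1/2$, then
\[
\Eis(z)=\frac{B_{k+2}(b(z))}{k+2}\,\iota
-\exp\Bigl(\sum_{i\ge0}\cD(zq^i)+(-1)^k\sum_{i\ge1}\cD(z^{-1}q^i)\Bigr).
\]
\end{prop}

The order $N$ of such a point $z$ is at least $3$. Put $L=F(z)$ and choose $c$ as in \eqref{soule}. By \cite[Proposition 1.3]{Ka},
\begin{equation}\label{kato}
{}_c\Theta(u)=q^{(c^2-1)/12}(-u)^{(c-c^2)/2}\,\frac{\theta(u)^{c^2}}{\theta(u^c)},
\end{equation}
where $\theta(u)=\prod_{n\ge0}(1-q^nu)\prod_{n\ge1}(1-q^nu^{-1})$. Recall that $\theta(qu)=-u^{-1}\theta(u)$.

\subsection{Proof of Part II: Step 1}
We first compute $\Eis(z)$ modulo $I_L$. For $u\in\Omega$ with $b(u)\notin\Z$, put
\[
\theta^*(u)=\prod_{y\in uq^\Z\cap\Omega^+}(1-y)\prod_{y\in u^{-1}q^\Z\cap\Omega^+}(1-y).
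\]
This depends only on $u$ modulo $q^\Z$. By \eqref{kato},
\[
{}_c\Theta(u)=\omega(u)\,\theta^*(u)^{c^2}\theta^*(u^c)^{-1}
\qquad\text{with }\omega(u)\in\Omega .
\]
We substitute this in \eqref{soule}. With $\theta^*(u)$ in place of ${}_c\Theta(u)$, the sum \eqref{soule} equals
\begin{equation}\label{Psum}
\sum_{i\ge0}P_r(zq^i)+(-1)^k\sum_{i\ge1}P_r(z^{-1}q^i).
\end{equation}
Almost all terms here vanish, because $1-y$ is a $p^r$-th power in $L(y)$ when $|y|$ is small. Since $c\equiv1\bmod Np$, the map $u\mapsto u^c$ permutes $[p^r]^{-1}(z)$. So with $\theta^*(u^c)$ in place of ${}_c\Theta(u)$ we get $c^{-k}$ times \eqref{Psum}. Finally, $\Omega$ is divisible, so the contribution of $\omega(u)$ vanishes over $K_\infty$.

The group $G_{K_\infty}$ acts trivially on $\Lambda$. Hence a class in $H^1(K_\infty,\Lambda)$ which vanishes modulo every $p^r$ is zero. Passing to the limit and using Proposition \ref{recip}, we obtain
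\begin{equation}\label{modI}
\iota_z:=\Eis(z)+\exp\Bigl(\sum_{i\ge0}\cD(zq^i)+(-1)^k\sum_{i\ge1}\cD(z^{-1}q^i)\Bigr)\in I_L .
\end{equation}

\subsection{Proof of Part II: Step 2}
We compute $\partial\iota_z=\partial\Eis(z)$ by the usual calculation with Bernoulli distributions. Formula \eqref{kato} and the functional equation of $\theta$ give
\[
b({}_c\Theta(u))=\tfrac12\bigl(c^2B_2(\{b(u)\})-B_2(\{c\,b(u)\})\bigr).
\]
Let $s$ run over the numbers $b(z)+i$ with $0\le i<p^r$. For each $s$ there are $p^r$ geometric points $u$ of $[p^r]^{-1}(z)$ with $\{b(u)\}=s/p^r$. For these points, $\langle u^N\rangle$ maps to $Ns$ in $\Z/p^r$. Write $s'=cs-mp^r$, with the integer $m$ chosen so that $0\le s'<p^r$. Then $s\mapsto s'$ is a permutation, and
\[
(c^2-c^{-k})\,\partial\Eis(z)=\lim_{r\to\infty}\sum_s
\frac{p^rs^k}{2}\bigl(c^2B_2(s/p^r)-B_2(s'/p^r)\bigr).
\]
For fixed $n\ge2$ we have $p^{r(n-1)}B_n(s/p^r)=p^{-r}s^n-\frac n2s^{n-1}+O(p^r)$ in $\Q_p$, uniformly in $s$. It follows that the summand above and the number
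\[
\frac{p^{r(k+1)}}{k+2}\bigl(c^2B_{k+2}(s/p^r)-c^{-k}B_{k+2}(s'/p^r)\bigr)
\]
are both equal to $\bigl(cm-(c^2-c)/2\bigr)s^{k+1}+O(p^r)$. Since $\sum_sp^{r(k+1)}B_{k+2}(s/p^r)=B_{k+2}(b(z))$, we conclude that
\[
\partial\iota_z=B_{k+2}(b(z))/(k+2).
\]

This is nonzero for some $z$. By Lemma \ref{infl}, the union of the $I_L$ in $\HH$ is therefore a line, with a unique generator $\iota$ such that $\partial\iota=1$. By uniqueness, $\iota$ is fixed by $G_F$. Proposition \ref{formula} now follows from \eqref{modI}.\qed

\section{Proof of Theorem \ref{main}: Part III}\label{partIII}

Let $\cS\subset\HH$ be the $\Q_p$-span of the classes $\Eis(z)$, for all torsion points $z$ of order at least $3$. It is stable under $G_F$, so it contains all corestrictions of these classes. By Theorem \ref{kings}\,(1) and \S\ref{regsec}, the space $\cS\cap H^1(K,W)$ lies in the image of $r_k$ over $K$. Theorem \ref{main} is therefore a consequence of the following result.

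\begin{thm}\label{span}
Let $K$ be a finite extension of $F$. Then $H^1(K,W)\subset\cS$ if and only if $K\subset K_\infty$.
\end{thm}

The space $\cS$ is fixed by $G_{K_\infty}$, and $\exp$ is injective and equivariant. So $\exp(Kd_0)\subset\cS$ forces $K\subset K_\infty$. We now prove the converse. Each $\cS\cap H^1(L,W)$ is a subspace of a finite-dimensional space, hence closed. So we may take limits inside a fixed $H^1(L,W)$.

\subsection{Proof of Part III: Step 1}
We show that $\cS$ contains $\iota$, and $\exp\cD(x)$ for every $x\in\Omega^+$. Put $b=b(x)$ and let $m>2b$ be an integer. Sum Proposition \ref{formula} over the $m$ roots $z$ of $z^m=x$, and multiply by $m^k$. By \eqref{dist}, the space $\cS\cap H^1(F(x),W)$ contains
\[
\frac{m^{k+1}B_{k+2}(b/m)}{k+2}\,\iota
-\exp\Bigl(\sum_{i\ge0}\cD(xq^{mi})+(-1)^k\sum_{i\ge1}\cD(x^{-1}q^{mi})\Bigr).
\]
Fix an integer $m_0\ge1$, take $m=m_0+p^\nu$, and let $\nu\to\infty$. The terms with $i\ge1$ tend to zero uniformly in $i$. Hence
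\[
\frac{m_0^{k+1}B_{k+2}(b/m_0)}{k+2}\,\iota-\exp\cD(x)\in\cS .
\]
The numerator is a Laurent polynomial in $m_0$ which contains the term $b^{k+2}/m_0$. It is therefore not constant. Comparing two values of $m_0$ gives $\iota\in\cS$, and then $\exp\cD(x)\in\cS$.

\subsection{Proof of Part III: Step 2}
Put $\cD_0(x)=x\sum_jb(x)^{k-j}d_j$. For $x\in\Omega^+$ we have $\cD(x)=\sum_{n\ge1}n^{-k-1}\cD_0(x^n)$. M\"obius inversion gives
\[
\cD_0(x)=\sum_{n\ge1}\mu(n)n^{-k-1}\cD(x^n),
\]
and the series converges in $D_{F(x)}$. Thus $\exp\cD_0(x)\in\cS$.

Now fix any $x\in\Omega$. We claim that the vectors
\[
\cD_0(xq^n)=xq^n\sum_j(b(x)+n)^{k-j}d_j\qquad(n>-b(x))
\]
span $xD_F$ over $\Q_p$. Every $\Q_p$-linear form on $xD_F$ can be written as $x\sum u_jd_j\mapsto\sum\operatorname{Tr}_{F/\Q_p}(\alpha_ju_j)$ with $\alpha_j\in F$. If it kills these vectors, then
\[
\sum_{\sigma:F\to\ol\Q_p}\sigma(q)^n\sum_j\sigma(\alpha_j)(b(x)+n)^{k-j}=0
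\]
for all large $n$. The numbers $\sigma(q)$ are distinct, because $F=\Q_p(q)$. So the sequences $n^i\sigma(q)^n$ are linearly independent, and all $\alpha_j$ vanish. This proves the claim.

Hence $\exp(xD_F)\subset\cS$ for every $x\in\Omega$. Since $\Omega$ is a group of elements algebraic over $F$, it spans $K_\infty$ over $F$. Therefore $\exp(D_K)\subset\cS$ whenever $K\subset K_\infty$. By Lemma \ref{dim} we have $H^1(K,W)=\exp(D_K)\oplus\Q_p\iota$. This proves Theorem \ref{span}, and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{good}}\label{goodsec}

\subsection{Variation of the regulator}
Let $Y/K$ be a smooth connected curve, $\cE\to Y$ an elliptic curve, and $\mathbb W=(\Sym^kV_p\cE)(1)$. We use the following results on a $p$-adic local system $\mathbb L$ on $Y$.

\begin{enumerate}
\item[(a)] If $\mathbb L$ is de Rham at one closed point, then it is de Rham. The filtered connection $D_\dR(\mathbb L)$ satisfies Griffiths transversality and commutes with pull-back \cite{LZ}.
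\item[(b)] If $\mathbb L$ is de Rham, then $D_\dR(\mathbb L)$ comes from an algebraic filtered connection $D^{\mathrm{alg}}_\dR(\mathbb L)$. There is a functorial isomorphism $H^i(Y_{\ol K},\mathbb L)\ot B_\dR\cong H^i_\dR(Y,D^{\mathrm{alg}}_\dR(\mathbb L))\ot_KB_\dR$ \cite[Theorem 1.1]{DLLZ}.
\item[(c)] If $\mathbb L$ is de Rham and $x\in Y(K)$, there are an analytic neighborhood $U$ of $x$ and a finite extension $L/K$ such that $\mathbb L$ is horizontal semistable on $U_L$ \cite{Sh}. Thus there is a $(\varphi,N)$-module $M$, consisting of horizontal sections, with $M\ot\mathcal O_{U_L}=D_\dR(\mathbb L)|_{U_L}$. By functoriality of the period rings, evaluation at $y\in U(K)$ identifies $M$ with $D_{\mathrm{st}}(\mathbb L_y|_{G_L})$.
\end{enumerate}

By the relative comparison theorem \cite{Sch}, $\cV=D_\dR(\mathbb W)$ is the $k$-th symmetric power of the de Rham homology of $\cE/Y$, with its Gauss--Manin connection. Its filtration is
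\[
\cV=\Fil^{-k-1}\supset\Fil^{-k}\supset\dots\supset\Fil^{-1}\supset\Fil^0=0,
\]
with graded pieces of rank one.

Suppose that $\cE_y$ has good reduction; this is an open condition on $y\in Y(K)$. Then $\mathbb W_y$ is crystalline, with Frobenius pure of weight $-k-2\le-3$. Hence $H^0(K,\mathbb W_y)$ and $H^2(K,\mathbb W_y)$ vanish, and $\exp:\cV_y\to H^1(K,\mathbb W_y)$ is injective. By the Euler characteristic formula it is bijective.

\begin{lem}\label{vary}
Let $\xi\in H^1(Y,\mathbb W)$, and let $x\in Y(K)$ be a point where $\cE_x$ has good reduction. There is a unique germ $\Phi_\xi$ of an analytic section of $\cV$ at $x$ such that $\xi_y=\exp\Phi_\xi(y)$ for all $y\in Y(K)$ near $x$. It satisfies
\begin{equation}\label{transv}
\nabla\Phi_\xi\in\Fil^{-1}\ot\,\Omega^1_Y .
\end{equation}
If $\Phi_\xi=0$, then $\xi$ vanishes in $H^1(Y_{\ol K},\mathbb W)$.
\end{lem}

\begin{proof}
Uniqueness follows from the injectivity of $\exp$. Represent $\xi$ by an extension $0\to\mathbb W\to\mathbb L\to\Q_p\to0$. Its fiber at $x$ is crystalline, since $\exp$ is surjective. So $\mathbb L$ is de Rham by (a). As $\Fil^0\cV=0$, there is a unique section $h$ of $\Fil^0D^{\mathrm{alg}}_\dR(\mathbb L)$ lifting $1$.

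Take $M$ as in (c). By weights, $1-\varphi$ and $1-p\varphi$ are bijective on $D_{\mathrm{st}}(\mathbb W_x|_{G_L})$. Hence there is a unique $m\in M$ lifting $1$ with $\varphi m=m$, and it satisfies $Nm=0$. Put $\Phi_\xi=h-m$.

If $v\in\mathbb L_y$ lifts $1$, then $v-m_y\in B_\cris^{\varphi=1}\ot\mathbb W_y$ is congruent to $\Phi_\xi(y)$ modulo $B_\dR^+\ot\mathbb W_y$. So $\exp\Phi_\xi(y)$ is the class of $(\sigma-1)v$, which is $\xi_y$. This equality first holds over $L$. It shows that $\Phi_\xi$ takes $K$-rational values at $K$-points, so $\Phi_\xi$ is defined over $K$.

Since $m$ is horizontal, $\nabla\Phi_\xi=\nabla h$. This gives \eqref{transv}. If $\Phi_\xi=0$, then $\nabla h$ vanishes near $x$, hence on $Y$. By (b) with $i=0$, the map $H^0(Y_{\ol K},\mathbb L)\to\Q_p$ is then surjective. So the extension splits over $Y_{\ol K}$.
\end{proof}

\subsection{Independent Eisenstein classes}
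Assume now that $\cE\to Y$ is non-isotrivial. Fix $x\in Y(K)$ such that $E=\cE_x$ has good reduction $\ol E$. For $N\ge3$, let $Y_N$ be the component of $\operatorname{Isom}(E[N]\times Y,\cE[N])$ which contains the identity above $x$. The map $Y_N\to Y$ is finite \'etale, and we use it to identify germs at this point with germs at $x$.

Let $l$ be an odd prime dividing $N$, and let $O$ be a $G_K$-orbit in $E[l]\setminus\{0\}$. The class $\sum_{z\in O}\Eis(z)$ lies in $H^1(Y_N,\mathbb W)$, and its fibers lie in the image of $r_k$. Let $\Phi_O$ be its germ given by Lemma \ref{vary}. It does not depend on $N$.

\begin{lem}\label{infinite}
The germs $\Phi_O$ span an infinite-dimensional space over $K$.
\end{lem}

\begin{proof}
We first show that orbits of odd cardinality exist for infinitely many $l$. Let $n$ be a large prime, and let $\mathbb F'$ be the extension of degree $n$ of the residue field of $K$. By the Hasse bound, $\ol E(\mathbb F')$ contains a point of degree $n$. We may take its order to be a prime power $l^a$. Then $n$ divides the order of the automorphism group of $\ol E(\ol{\mathbb F}_p)[l^a]$, so $l\ge n-1>p$. A point of order $l$ in $\ol E(\mathbb F')$ lifts to a point of $E[l]$ whose orbit has $1$ or $n$ elements.

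Let $O$ have odd cardinality. Then $O\ne-O$, so the two orbits are disjoint. Also $2\,\#O\ne l^2-1$, as $4$ divides $l^2-1$. Hence the function $\phi=1_O+(-1)^k1_{-O}$ is not constant on $E[l]\setminus\{0\}$.

For a homomorphism $\lambda:E[l]\to\Q/\Z$ put
\[
R_O(\lambda)=\sum_{z\in O}B_{k+2}(\{\lambda(z)\}),\qquad
\hat\phi(\lambda)=\sum_z\phi(z)e^{2\pi i\lambda(z)} .
\]
By the Fourier expansion of $B_{k+2}$, the function $R_O(\lambda)$ is a nonzero constant times $\sum_{n\ge1}\hat\phi(n\lambda)n^{-k-2}$. Suppose that it is constant for $\lambda\ne0$. Then so is the subsum over $n$ prime to $l$, and by M\"obius inversion so is $\hat\phi$. This makes $\phi$ constant away from $0$, a contradiction. So $R_O$ is not constant on the nonzero $\lambda$.

Take such orbits $O_1,\dots,O_m$ for distinct primes $l_1,\dots,l_m$, and put $N=\prod l_i$. Suppose that $\sum\alpha_i\Phi_{O_i}=0$ with $\alpha_i\in\Q_p$. By Lemma \ref{vary}, the class $\sum_i\alpha_i\sum_{z\in O_i}\Eis(z)$ vanishes on $Y_{N,\ol K}$. This curve dominates a component of $Y(N)_{\ol K}$, and pull-back along a dominant map of smooth curves is injective on $H^1(-,\mathbb W)$. So the class vanishes on that component. Taking residues by Theorem \ref{kings}\,(2), we get
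\[
\sum_i\alpha_iC_iR_{O_i}(\lambda_i)=0
\]
for all tuples of nonzero $\lambda_i$, with constants $C_i\ne0$. Varying one $\lambda_i$ at a time gives $\alpha_i=0$. Thus the $\Phi_O$ span an infinite-dimensional space over $\Q_p$, and hence over $K$.
\end{proof}

\subsection{Proof of Theorem \ref{good}\,(1)}
Choose a local coordinate $s$ at $x$ and a local basis of $\cV$. Write $\nabla$ for the derivative along $d/ds$.

\begin{lem}\label{ode}
Let $\ell$ be a nonzero $\ol K((s))$-linear form on $\cV\ot\ol K((s))$. The sections $\Phi$ with $\nabla\Phi\in\Fil^{-1}$ and $\ell(\Phi)=0$ form a finite-dimensional $\ol K$-space.
\end{lem}

\begin{proof}
Let $\eta$ generate the annihilator of $\Fil^{-k}$. The Kodaira--Spencer map is nonzero. So for $0\le i\le k$, the forms $\eta,\nabla\eta,\dots,\nabla^i\eta$ are a basis of the annihilator of $\Fil^{i-k}$. In particular $\nabla^i\eta$ kills $\nabla\Phi$ for $i<k$. Put $g=\eta(\Phi)$. By induction, $g^{(i)}=(\nabla^i\eta)(\Phi)$ for $i\le k$. Thus $g$ determines $\Phi$, and $\ell(\Phi)=0$ is a nonzero linear differential equation for $g$.
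\end{proof}

Let $d=[K:\Q_p]$. For each embedding $\sigma:K\to\ol K$ over $\Q_p$ take an independent variable $s_\sigma$. Let $\Phi_{O,j}\in K[[s]]$, for $0\le j\le k$, be the coordinates of $\Phi_O$. We claim that the vectors
\begin{equation}\label{vectors}
\bigl(\Phi_{O,j}^\sigma(s_\sigma)\bigr)_{\sigma,j}
\end{equation}
span a space of dimension $d(k+1)$ over the fraction field of $\ol K[[(s_\sigma)_\sigma]]$.

Otherwise there are power series $c_{\sigma,j}$, not all zero, such that
\[
\sum_{\sigma,j}c_{\sigma,j}\,\Phi_{O,j}^\sigma(s_\sigma)=0\qquad\text{for all }O .
\]
Choose $\tau$ with $(c_{\tau,j})_j\ne0$, and regard $K$ as a subfield of $\ol K$ through $\tau$. Choose a monomial in the variables $s_\sigma$, $\sigma\ne\tau$, whose coefficient $\ell\in\ol K[[s_\tau]]^{k+1}$ in $(c_{\tau,j})_j$ is nonzero. Take the coefficient of this monomial in the relation. The terms with $\sigma\ne\tau$ give $\ol K$-linear combinations of finitely many fixed series in $s_\tau$, namely the coefficients in the $c_{\sigma,j}$ of the divisors of the monomial. So all the series $\ell(\Phi_O)$ lie in one finite-dimensional $\ol K$-space. By \eqref{transv} and Lemma \ref{ode}, the $\Phi_O$ then span a finite-dimensional space. This contradicts Lemma \ref{infinite}, and the claim follows.

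Choose $d(k+1)$ orbits for which the determinant of the vectors \eqref{vectors} is nonzero. Substituting $s_\sigma=\sigma(s)$ turns it into a convergent power series $\delta$ in the $\Q_p$-coordinates of $s\in K$. This series is nonzero, because the substitution is an invertible linear change of variables over $\ol K$.

If $y$ is near $x$ and $\delta(y)\ne0$, the chosen $\Phi_O(y)$ form a $\Q_p$-basis of $\cV_y$. Then $r_k$ is surjective for $\cE_y$. The zero set of $\delta$ has measure zero. Countably many such neighborhoods cover the points of good reduction, and there are countably many $k$. This proves (1).\qed

\subsection{Proof of Theorem \ref{good}\,(2)}
If $E$ has multiplicative reduction, it becomes a Tate curve over an unramified extension. Then Theorem \ref{main} and \S\ref{regsec} apply.

Suppose that $E$ has good reduction $\ol E$. Fix an odd prime $l\ne p$. Elliptic curves with an isomorphism of their $l$-torsion with $E[l]$ have a fine moduli scheme, which is smooth over $\Z_p$. Let $x$ be the point given by $E$, and let $Y$ be the component of the generic fiber through $x$. The $\Z_p$-points in the residue disc of $x$ are the lifts of $\ol E$ to $\Z_p$.

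Here $\delta$ is a nonzero convergent series in one variable. So $r_k$ is surjective for $\cE_y$ whenever $y\ne x$ is close enough to $x$. It remains to find such a point $y$ with $\cE_y$ isogenous to $E$. We let endomorphisms of $\ol E$ act on the deformation space, as in the study of Hecke orbits \cite{C}.

Let $\pi$ be the Frobenius endomorphism of $\ol E$. It has degree $p$, so $\pi\notin\Z$. For $n\ge1$, the endomorphism $g_n=1+p^n\pi$ is an automorphism of $\ol E[p^\infty]$. Compose with $g_n$ the identification of the special fiber of $E[p^\infty]$ with $\ol E[p^\infty]$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kz}, this gives a lift $E_n$ of $\ol E$ to $\Z_p$, and $g_n$ lifts to an isogeny $E\to E_n$. Let $y_n$ be the point given by $E_n$.

If $y_n=x$, then $g_n$ lifts to an endomorphism of $E$, contrary to $\End_{\Q_p}(E)=\Z$. On the other hand, for fixed $m$ and large $n$, the endomorphism $p^n\pi$ lifts to $E$ modulo $p^m$ \cite[Lemma 1.1.3]{Kz}. Then $g_n$ lifts to an automorphism of $E[p^\infty]$ modulo $p^m$, so $y_n\equiv x\bmod p^m$. Thus $y_n\ne x$ and $y_n\to x$, as required.\qed

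\section{Applications of Theorems \ref{main} and \ref{good}}\label{appl}

\subsection{Torsion in higher Chow groups}
Let $X/K$ be smooth and projective. The Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{V}, gives for $i\le n$ an exact sequence
\begin{equation}\label{BL}
0\to H^i_{\mathcal M}(X,\Z(n))\ot\Q_p/\Z_p\to H^i(X,\Q_p/\Z_p(n))
\to H^{i+1}_{\mathcal M}(X,\Z(n))[p^\infty]\to0,
\end{equation}
where $H^i_{\mathcal M}(X,\Z(n))=\CH^n(X,2n-i)$. The image of $H^i(X,\Q_p(n))$ has finite index in the middle group. Taking $i=n=k+1$, we obtain the following.

\begin{cor}
Let $E$ be as in Theorem \ref{main} or Theorem \ref{good}\,(2). For every $k\ge1$, the operator $2^kk!\,\Pi$ has finite image on $\CH^{k+1}(E^k,k)[p^\infty]$.
\end{cor}

For $K_3$ no projector is needed.

\begin{cor}\label{k3}
Let $E$ be as above and $m\ge1$. The regulator $K_3(E^m)\ot\Q_p\to H^3(E^m,\Q_p(3))$ is surjective, and $\CH^3(E^m,2)[p^\infty]$ is finite.
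\end{cor}

\begin{proof}
The representation $H^3(E^m_{\ol K},\Q_p(3))$ is a sum of copies of $\Sym^3V$ and $V(1)$. It has no nonzero invariants. For good reduction this follows from weights. For a Tate curve, an invariant vector is fixed by the element $\gamma$ in the proof of Lemma \ref{infl}, so it lies in a sum of copies of $\Q_p(3)$ and $\Q_p(2)$. Also $H^2(K,H^1(E^m_{\ol K},\Q_p(3)))=0$ by local duality. Hence
\[
H^3(E^m,\Q_p(3))=H^1\bigl(K,H^2(E^m_{\ol K},\Q_p(3))\bigr).
\]
Algebraic correspondences decompose the coefficients into copies of $(\Sym^2V)(1)$ and $\Q_p(2)$. The summands of the first kind are covered by the surjectivity of $r_2$. For those of the second kind, apply \eqref{BL} to a point, with $(i,n)=(1,2)$. The torsion of $K_2(K)$ is finite \cite{M}, so $K_3(K)\ot\Q_p\to H^1(K,\Q_p(2))$ is surjective. This proves the first assertion. The second follows from \eqref{BL} with $i=n=3$.
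\end{proof}

\subsection{Curves with complex multiplication}

\begin{cor}\label{cm}
Let $E/\Q_p$ have good supersingular reduction and complex multiplication over $\ol\Q_p$. Then $r_{1,n}$ is surjective for every $n\ge2$.
\end{cor}

\begin{proof}
If the complex multiplication were defined over $\Q_p$, its field would embed in $\Q_p$ through the tangent space. Then $p$ would split in it, and the reduction would be ordinary. So $\End_{\Q_p}(E)=\Z$, and $r_{2n-3}$ is surjective by Theorem \ref{good}\,(2).

Choose an endomorphism $\alpha$ of $E_{\ol\Q_p}$ whose square is a negative integer. The Galois group acts on $\alpha$ by a quadratic character. It acts by the same character on the symmetric form $(u,v)\mapsto\langle u,\alpha v\rangle\in\Q_p(1)$ on $V$, where $\langle\ ,\ \rangle$ is the Weil pairing. Contract $n-2$ times with this form and then apply $\alpha^{n-2}$. The signs cancel, and we obtain a $G_{\Q_p}$-equivariant map
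\[
\rho:(\Sym^{2n-3}V)(1)\longrightarrow V(n-1)=H^1(E_{\ol\Q_p},\Q_p(n)).
\]
If $v_+,v_-$ are the eigenvectors of $\alpha$, then $\rho$ sends $v_\pm^{n-1}v_\mp^{n-2}$ to a nonzero multiple of $v_\pm$. So $\rho$ is surjective. It splits, because an open subgroup of $G_{\Q_p}$ commutes with $\alpha$, which makes $V$ semisimple.

Over a quadratic extension, $\rho$ is induced by an algebraic correspondence built from the graph of $\alpha$. By \S\ref{regsec}, $\rho$ therefore maps the image of $r_{2n-3}$ into the image of $r_{1,n}$.
\end{proof}

\section{Vanishing of regulators in higher weights}\label{vansec}

\begin{proof}[Proof of Theorem \ref{vanish}]
The field $K$ is the filtered union of its smooth finitely generated $\Q$-subalgebras. So a given element of $K_{2n-k-1}(E^k)$ comes from $K_{2n-k-1}(\cE^k)$, where $f:\cE\to S$ is a model of $E$ over the spectrum $S$ of such a subalgebra, and $\cE^k$ is the fiber power over $S$. It suffices to show that $\Pi H^{k+1}(\cE^k,\Q_p(n))=0$.

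The Leray spectral sequence gives
\[
\Pi H^i(\cE^k_{\ol\Q},\Q_p)=H^{i-k}(S_{\ol\Q},\Sym^kR^1f_*\Q_p).
\]
Since $j(E)$ is transcendental, $j$ is nonconstant on each component of $S_{\ol\Q}$. The geometric monodromy is then open in $\mathrm{SL}_2(\Z_p)$, so these groups vanish for $i\le k$. By the Hochschild--Serre spectral sequence, $\Pi H^{k+1}(\cE^k,\Q_p(n))$ injects into the $G_\Q$-invariants of $H^{k+1}(\cE^k_{\ol\Q},\Q_p(n))$.

The weights of $H^{k+1}$ of a smooth variety are at most $2k+2$ \cite{D}. After twisting by $n\ge k+2$ they are negative, so there are no nonzero invariants.
\end{proof}

It follows that the degree $3$ in Corollary \ref{k3} is best possible.

\begin{cor}
Suppose that $j(E)$ is transcendental, $n\ge4$ and $m\ge n-2$. Then the regulator $K_n(E^m)\ot\Q_p\to H^n(E^m,\Q_p(n))$ is not surjective.
\end{cor}

\begin{proof}
Restrict to $E^{n-2}$, push forward to $E^{n-3}$, and apply $\Pi$. This maps $H^n(E^m,\Q_p(n))$ onto the target of $r_{n-3,n-1}$, compatibly with the regulators. That target is nonzero, while $r_{n-3,n-1}=0$ by Theorem \ref{vanish}.
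\end{proof}

\end{document}
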